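# A chiral selection rule for three-qubit entanglement in QED scattering with an entangled spectator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree-level Compton scattering and the Breit-Wheeler process were recently found to give an identically vanishing tangle in the presence of an entangled spectator, and the origin of this zero was left open. We trace it to a selection rule that holds for any number of photons and at any intensity. If a collision involves only equal-helicity photons and one beam of arbitrary light, its three-party entanglement can only be of W class. The concurrence of a pair created in this way is exactly twice the ratio of the scalar to the spinor cross section, for any state of the beam and any cuts. We also prove a converse. In a tree amplitude with one electron line and $n$ photons, one of them acting as a qubit, the tangle vanishes identically if and only if the other $n-1$ have equal helicity. An anomalous magnetic moment breaks the rule and gives a low-energy tangle proportional to $|g(g-2)|(g^2+2g+8)$. Finally, we explain the zero in photon-pair production at right angles and find every input that shows it.

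## I. Introduction

Three qubits can be genuinely entangled in two inequivalent ways, represented by the Greenberger-Horne-Zeilinger (GHZ) and W states [1]. The tangle [2] is positive on the first class and zero on the second. W-class states form a set of measure zero, so an interaction that produces them at every energy and angle must do so for a structural reason.

Quantum electrodynamics (QED) is a natural place to look for such structure. Two-qubit entanglement in tree-level collisions is well studied [3–5], and three-qubit entanglement has been examined in radiative processes [6,7]. A third qubit can also be supplied by a spectator that is entangled with an incoming particle but does not interact [8–10].

Chowdhury, Khan, Chakrabarty and Mitra [11] classified the resulting states for seven two-body processes. By explicit cancellation, they showed that the tangle vanishes in Compton scattering and the Breit-Wheeler process when the uncorrelated photon has definite helicity. They found a second zero in $e^-e^+\to\gamma\gamma$ at scattering angle $\pi/2$ with a GHZ input. They listed the origin of both zeros as their foremost open question. Separately, Tang, Dillon and King [12] derived the spin density matrix of a pair created in an intense plane wave and studied its concurrence numerically.

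We explain both zeros and extend the first to all multiplicities and intensities. We also obtain the concurrence exactly and determine where the rule fails.

Our main tool is the second-order Dirac equation [13,14], combined with the link between helicity and self-duality [15]. The triangular amplitude that it yields is known in special cases. Schwinn and Weinzierl derived it from supersymmetry for one negative-helicity gluon [16, Eqs. (3.24)–(3.26)]. It also appears in the light-front photon vertex [17] and can be read off the density matrix of Ref. [12]. To our knowledge, the entanglement statements below are new. Other entanglement criteria that single out minimal or gauge-invariant couplings are given in Refs. [3,18,19].

Section II describes the collisions and Sec. III the entanglement measures. We derive the selection rule in Sec. IV, find its limits in Sec. V, treat photon-pair production in Sec. VI, and conclude in Sec. VII.

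## II. Multi-photon scattering with an entangled spectator

### A. The setup

Consider one electron line, of mass $m$ and charge $e$, coupled to real photons and possibly to a classical field. By tree level we mean no loops and no internal photons, with the classical field kept to all orders. We assume that the field switches off asymptotically and that no internal line is on shell, so that the amplitudes exist.

The two ends of the line carry physical momenta $p'$ and $p$. They are the outgoing and incoming electron in scattering, and the electron and positron in pair creation. For fixed photon states the amplitude is a $2\times2$ spin matrix $\Phi$, with rows belonging to $p'$ and columns to $p$. We write $S$ for the amplitude of the same process in scalar QED, with the same $m$ and $e$.

We use light-front helicity along $z$. In the Weyl representation, with $p^-=p^0-p_z$ and $\chi_{1,2}$ the standard basis of $\mathbb C^2$,

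$$
u,\,v=\sqrt m\begin{pmatrix}\Lambda_p\chi_s\\ \pm(\Lambda_p^\dagger)^{-1}\chi_s\end{pmatrix},\qquad
\Lambda_p=\frac1{\sqrt{mp^-}}\begin{pmatrix}p^-&0\\-(p_x+ip_y)&m\end{pmatrix}.\tag{1}
$$

Here $\det\Lambda_p=1$ and $\Lambda_p\Lambda_p^\dagger=(p^0-\boldsymbol\sigma\cdot\mathbf p)/m$. At fixed momenta this basis differs from ordinary helicity by local unitaries, which do not affect entanglement.

### B. The light

We label photon helicities P and N, as in Ref. [11], and distinguish two kinds of field.

1. A **positive photon** is an incoming P or an outgoing N photon, travelling in any direction. Its mode function obeys $\mathbf B+i\mathbf E=0$. The other two cases are called negative.

2. A **beam** is any field with $E_z=0$ and $\mathbf B=\hat{\mathbf z}\times\mathbf E$. This includes absorbed or emitted photons moving along $+z$, with any frequencies and polarisations. It also includes plane-wave pulses of any shape and strength, and the field $A^\mu=(1,0,0,1)\,\phi(t-z,x,y)$ of an ultrarelativistic charge distribution.

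A process is **admissible** if every field attached to the electron line is a positive photon or part of the beam. By parity, all our results also hold with negative photons in place of positive ones.

Both processes with a vanishing tangle in Ref. [11] are admissible. The uncorrelated photon is positive, and the other photon is the beam. Nonlinear Breit-Wheeler pair creation by a circularly polarised photon is also admissible. So is nonlinear Compton scattering post-selected on the emitted helicity.

### C. The initial states

1. In **pair creation**, the incoming light may be in any state and may be entangled with any number of spectators. The first two qubits are the spins of the pair.

2. In **scattering**, the incoming electron has sharp momentum and shares a pure state of concurrence $\sin2\eta$ with a spectator qubit $C$. This state is uncorrelated with the light. The first two qubits are the outgoing electron spin and $C$.

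In both cases the third party $R$ is everything else, namely the outgoing light and the remaining spectators. Mixed light is included by placing its purification in $R$.

## III. Quantifying entanglement

Write a three-qubit state as $\sum_{ij}|ij\rangle\,(X_{ij}|0\rangle+Y_{ij}|1\rangle)$. Its tangle is [2,11]

$$
\tau=\frac{4\,|D(X,Y)|}{(\|X\|^2+\|Y\|^2)^2},\tag{2}
$$

where $D(X,Y)$ is the discriminant of the quadratic polynomial $z\mapsto\det(X+zY)$, and the norm is the Frobenius norm. The value does not depend on which qubit is singled out. Applying a matrix $L$ to any one qubit multiplies $D$ by $(\det L)^2$. A genuinely entangled pure state is of GHZ class if $\tau>0$ and of W class if $\tau=0$ [1].

A pure two-qubit state with coefficient matrix $X$ has concurrence $\mathcal C=2|\det X|/\|X\|^2$. For a mixed state, $\mathcal C$ is the smallest average concurrence over all pure-state decompositions [20].

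## IV. The selection rule

### A. Triangular amplitudes

**Statement 1.** *Every admissible process has, up to an overall sign fixed by the channel,*

$$
\Phi=\begin{pmatrix}S/r&0\\T&rS\end{pmatrix},\qquad r=\sqrt{p'^-/p^-},\tag{3}
$$

*for some complex number $T$. In particular, $\det\Phi=S^2$.*

*Proof.* Add the mode functions of the photons, with independent coefficients, to the classical potential, and call the sum $A$. The amplitude is the part of the amputated on-shell propagator in the field $A$ that is linear in each coefficient.

Let $\Pi=i\partial-eA$, and let $K=\Pi^2-m^2$ be the scalar wave operator. The Dirac propagator is

$$G=(\gamma\cdot\Pi+m)\,[(\gamma\cdot\Pi)^2-m^2]^{-1}.$$

The operator $\gamma\cdot\Pi$ is block off-diagonal, and the upper-left block of its square is $\Pi^2+e\boldsymbol\sigma\cdot(\mathbf B+i\mathbf E)$. The upper-left block of $G$ is therefore

$$G_{LL}=m\,[K+e\,\boldsymbol\sigma\cdot(\mathbf B+i\mathbf E)]^{-1}.$$

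Positive photons drop out of the spin term. For the beam, $\mathbf B+i\mathbf E=(E_x+iE_y)(i,1,0)$. The whole spin term is thus $f\sigma_-$, where

$$f=2ie(E_x+iE_y),\qquad \sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

The matrix $\sigma_-$ commutes with $K$ and $f$, and its square is zero. Hence, exactly,

$$
G_{LL}=m\left(K^{-1}-K^{-1}fK^{-1}\,\sigma_-\right).\tag{4}
$$

Now take the residue at $p^2=p'^2=m^2$. The right side of Eq. (4) gives $m(S+T_0\sigma_-)$ for some number $T_0$, because $K^{-1}$ is the scalar propagator.

On the left, use $\gamma\cdot p+m=\sum u\bar u$ for an electron end and $-\gamma\cdot p+m=-\sum v\bar v$ for a positron end. By Eq. (1), the residue is $\pm m\Lambda_{p'}\Phi\Lambda_p^{-1}$. So

$$\Phi=\pm\Lambda_{p'}^{-1}(S+T_0\sigma_-)\Lambda_p .$$

All three factors are lower triangular, and multiplying their diagonals gives Eq. (3). $\square$

Appendix A gives a second derivation for plane waves, based on exact Volkov solutions.

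Statement 1 explains the cancellations of Ref. [11]. Let $\Phi^{\rm P}$ and $\Phi^{\rm N}$ be the amplitudes for the two helicities of the beam photon. They share the same $r$, so

$$
\det(\Phi^{\rm P}+z\Phi^{\rm N})=(S^{\rm P}+zS^{\rm N})^2 .\tag{5}
$$

A perfect square has zero discriminant, and so the tangle vanishes.

The Breit-Wheeler amplitudes tabulated in Ref. [11] provide a check. Their determinants are the squares of $2e^2m^2/(m^2+p_\perp^2)$ and $2e^2p_\perp^2/(m^2+p_\perp^2)$, which are the two scalar amplitudes.

### B. The entanglement class

**Statement 2.** *At fixed $p$ and $p'$, the outgoing state of an admissible process has the form*

$$
|f\rangle=\big(a|10\rangle+b|01\rangle\big)|S\rangle_R+|00\rangle|T\rangle_R ,\qquad a,b\ge0,\tag{6}
$$

*where $|S\rangle_R$ is the outgoing state in scalar QED. In pair creation $ab=1$, and in scattering $ab=\tfrac12\sin2\eta$. The party $R$ is effectively a qubit, and $\tau=0$. The state is of W class if $ab\neq0$ and $|S\rangle,|T\rangle$ are linearly independent. Otherwise it is biseparable.*

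*Proof.* Each component of the outgoing state along a basis vector of $R$ is a linear combination of admissible amplitudes with the same $r$. Its coefficients describe the input and any photons that pass by, and they are the same in scalar QED. Each component therefore has the form (3).

Label the rows $1,0$ and the columns $0,1$. For pair creation this gives Eq. (6), with $a=1/r$ and $b=r$.

For scattering, each component is $\Phi\psi$, where $\psi$ is the coefficient matrix of the initial electron-spectator state. A unitary on $C$ makes $\psi$ lower triangular, with diagonal entries $\psi_1,\psi_2\ge0$ and $\psi_1\psi_2=\frac12\sin2\eta$. Equation (6) follows, with $a=\psi_1/r$ and $b=r\psi_2$.

Choose orthonormal vectors in $R$ such that $|S\rangle=s_0|0\rangle$ and $|T\rangle=t_0|0\rangle+t_1|1\rangle$. Then

$$|f\rangle=as_0|100\rangle+bs_0|010\rangle+t_1|001\rangle+t_0|000\rangle .$$

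If $abs_0t_1\ne0$, this is the normal form of the W class [1]. Otherwise one party factorises. $\square$

Statement 1 of Ref. [11] is the special case with one positive photon, one beam photon and no classical field.

### C. The concurrence

An experiment usually does not observe $R$ and sums over a range of momenta. The entanglement that remains can still be found exactly.

**Statement 3.** *Take any admissible process and any cuts on the final momenta and on $R$. Let $\sigma$ be the cross section for the prepared input, summed over final spins. Let $\sigma_0$ be the scalar-QED cross section for the same light and cuts. In the basis (1), the first two qubits have concurrence*

$$
\mathcal C=\frac{2\sigma_0}{\sigma}\quad\text{(pair creation)},\qquad
\mathcal C=\sin2\eta\,\frac{\sigma_0}{\sigma}\quad\text{(scattering)}.\tag{7}
$$

*Proof.* Let $\nu$ run over the accepted momenta and basis vectors of $R$. Absorb the flux and phase-space weights, which are common to both theories, into the amplitudes. Then

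$$\rho=\frac1\sigma\sum_\nu|x_\nu\rangle\langle x_\nu|,\qquad |x_\nu\rangle=S_\nu\big(a_\nu|10\rangle+b_\nu|01\rangle\big)+T_\nu|00\rangle ,$$

and $\sigma_0=\sum_\nu|S_\nu|^2$. The product $a_\nu b_\nu=ab$ does not depend on $\nu$. Hence $\langle10|\rho|01\rangle=ab\,\sigma_0/\sigma$.

Take any decomposition $\rho=\sum_j|y_j\rangle\langle y_j|$ into unnormalised vectors. Since $\langle11|\rho|11\rangle=0$, no $y_j$ has a $|11\rangle$ component. The average concurrence is therefore

$$2\sum_j|y_{j,10}\,y_{j,01}^*|\;\ge\;2\,|\langle10|\rho|01\rangle| .$$

The decomposition into the $x_\nu$ attains equality, because each product $x_{\nu,10}x_{\nu,01}^*=ab|S_\nu|^2$ is non-negative. Thus $\mathcal C=2ab\,\sigma_0/\sigma$. $\square$

Equation (7) reduces the concurrence to a ratio of two rates, neither of which requires a final spin measurement. It also shows that a created pair is entangled whenever $\sigma_0>0$. Fluctuations in the intensity, phase or polarisation of the beam cannot make the pair separable, and neither can coarse momentum resolution.

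As an example, take Compton scattering of a circularly polarised photon with $\eta=\pi/4$. The electron is then unpolarised, so $\sigma$ is the Klein-Nishina cross section. Let $\omega$ and $\omega'$ be the photon energies and $\vartheta$ the scattering angle, all in the rest frame of the incoming electron. The electron and spectator retain the concurrence

$$\mathcal C=\frac{1+\cos^2\vartheta}{\omega/\omega'+\omega'/\omega-\sin^2\vartheta}.$$

## V. Limits of the selection rule

### A. Processes with any number of photons

Consider a tree amplitude with $n\geq2$ photons and no classical field, in any channel. Fix the helicities of all photons except one, called $B$. The remaining indices, those of $B$ and the two fermions, define a three-qubit state. An outgoing leg is itself a qubit, and an incoming leg is represented by a spectator entangled with it.

**Statement 4.** *The tangle of this state vanishes for all kinematics if and only if the $n-1$ fixed photons are all positive or all negative. Otherwise the state is of GHZ class at almost every kinematic point. In that case, for pair creation by $n$ incoming photons with $B$ maximally entangled with its spectator, the supremum of the tangle is $1$.*

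*Proof.* If the fixed photons have one sign, take $B$ as the beam. Equation (5), or its mirror image, gives $D=0$.

If they have both signs, Appendix B exhibits an exact GHZ state for $n=3$. It then adds soft photons to reach $\tau\to1$ for every larger $n$. Finally, it shows by analyticity that $D\ne0$ almost everywhere in every channel. $\square$

For $n=2$ there is only one fixed photon, so the condition holds automatically. This is why the two-photon results of Ref. [11] need no restriction on the helicity chosen. The dichotomy first appears at $n=3$, for example in double Compton scattering.

### B. An anomalous magnetic moment

Equation (4) relies on the Dirac value $g=2$. To see what happens for other values, let $\mu=g/2$ and $\xi=\omega/m$, with $\omega$ the photon energy.

The low-energy theorem of Low, Gell-Mann and Goldberger [21,22] gives the Compton amplitude of a spin-$\frac12$ particle of charge $e$ as

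$$
M\propto\boldsymbol\epsilon'^*\!\cdot\boldsymbol\epsilon-\frac{i\xi}{2}\,\boldsymbol\sigma\cdot\mathbf V ,\tag{8}
$$

$$
\begin{aligned}
\mathbf V={}&(2\mu-1)\,\boldsymbol\epsilon'^*\!\times\boldsymbol\epsilon-\mu^2(\hat{\mathbf k}'\times\boldsymbol\epsilon'^*)\times(\hat{\mathbf k}\times\boldsymbol\epsilon)\\
&+\mu\big[(\boldsymbol\epsilon'^*\!\cdot\hat{\mathbf k})\,\boldsymbol\epsilon\times\hat{\mathbf k}-(\boldsymbol\epsilon\cdot\hat{\mathbf k}')\,\boldsymbol\epsilon'^*\!\times\hat{\mathbf k}'\big].
\end{aligned}
$$

The corrections are $O(\xi)$ in the spin-independent part and $o(\xi)$ in the spin-dependent part.

**Statement 5.** *Let a circularly polarised photon scatter through an angle $0<\theta<\pi$ off a particle obeying Eq. (8). Let the particle share a pure state of concurrence $\sin2\eta$ with a spectator. The outgoing tangle is*

$$
\tau=\frac{|g(g-2)|\,(g^2+2g+8)}{16}\,\xi^2\sin^22\eta\left(\frac{\sin^2\theta}{1+\cos^2\theta}\right)^2+o(\xi^2).\tag{9}
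$$

*For $\sin2\eta\ne0$ and $g\neq0,2$, the state is therefore of GHZ class at all sufficiently small energies.*

*Proof.* Appendix C evaluates the discriminant of the two amplitudes with outgoing photon helicity P and N. $\square$

The low-energy theorem remains valid at order $e^4$ [23]. Schwinger's value $g-2=\alpha/\pi$ makes the first factor in Eq. (9) equal to $2\alpha/\pi$ at leading order. Radiative corrections thus change the entanglement class in Compton scattering, with a tangle of first order in $\alpha$.

## VI. Photon-pair production at right angles

The second zero of Ref. [11] is not a case of Statement 1, since neither outgoing photon has a fixed helicity. This also explains why time reversal does not transfer the Breit-Wheeler zero to this process. Reversing the preparation of a helicity gives a post-selection on that helicity.

Work in the centre-of-mass frame, with leptons of energy $E$ along $\pm z$ and photons along $\pm x$. Write an arbitrary input as $|\alpha\rangle_{AB}|{\rm P}\rangle_C+|\beta\rangle_{AB}|{\rm N}\rangle_C$. For a lepton spin state $\alpha$, let $\mathsf s(\alpha)$ be its singlet component. Let $\mathsf t(\alpha)$ be its component along the triplet state whose polarisation vector is $\hat{\mathbf y}$.

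**Statement 6.** *For $e^-e^+\to\gamma\gamma$ at $\theta=\pi/2$ and $|\mathbf p|>0$, the outgoing tangle vanishes if and only if*

$$\mathsf s(\alpha)\,\mathsf t(\beta)=\mathsf s(\beta)\,\mathsf t(\alpha).\tag{10}$$

*For linearly independent $\alpha$ and $\beta$, this means that their span contains a triplet state polarised in the scattering plane.*

*Proof.* Denote the Feynman slashes of the unit vectors along $x,y,z$ by $\mathsf x,\mathsf y,\mathsf z$. They anticommute and square to $-1$. The two internal momenta have slashes $|\mathbf p|\mathsf z\mp E\mathsf x$, and both propagators have denominator $-2E^2$.

For photon polarisations with slashes $\mathsf a,\mathsf b\in\{\mathsf y,\mathsf z\}$, the amplitude is therefore proportional to $\bar v\,\Gamma_{\mathsf{ab}}\,u$, where

$$\Gamma_{\mathsf{ab}}=\mathsf b\,(|\mathbf p|\mathsf z-E\mathsf x+m)\,\mathsf a+\mathsf a\,(|\mathbf p|\mathsf z+E\mathsf x+m)\,\mathsf b .$$

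With $p_1$ and $p_2$ the electron and positron momenta,

$$\Gamma_{\mathsf{yy}}=\gamma\cdot(p_1-p_2)-2m,\qquad \Gamma_{\mathsf{zy}},\,\Gamma_{\mathsf{yz}}=-2|\mathbf p|\,\mathsf y\mp2E\,\mathsf{yxz}.$$

The Dirac equation gives $\bar v\,\Gamma_{\mathsf{yy}}u=0$ for all lepton spins.

Next, $\mathsf{yxz}\propto\gamma^0\gamma^5$. For momenta along $z$, Eq. (1) gives $\bar v\gamma^2u=-2E\,\chi'^\dagger\sigma_y\chi$ and $\bar v\gamma^0\gamma^5u=-2m\,\chi'^\dagger\chi$, where $\chi$ and $\chi'$ are the two-spinors in $u$ and $v$. These are non-zero multiples of $\mathsf t$ and $\mathsf s$.

The two off-diagonal photon amplitudes are thus $c_1\mathsf t\pm c_2\mathsf s$, with $c_1c_2\neq0$. Since the $\mathsf{yy}$ entry is zero, the polarisation matrix has determinant $c_2^2\mathsf s^2-c_1^2\mathsf t^2$. Evaluating this on $\alpha+z\beta$ gives

$$D=4c_1^2c_2^2\,[\mathsf s(\alpha)\mathsf t(\beta)-\mathsf s(\beta)\mathsf t(\alpha)]^2 .$$

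This vanishes exactly when Eq. (10) holds. The common kernel of $\mathsf s$ and $\mathsf t$ consists of the triplet states polarised in the $xz$ plane. $\square$

The GHZ input has $\alpha\propto|{\rm PP}\rangle$ and $\beta\propto|{\rm NN}\rangle$. Both have antiparallel spins, so their span contains the triplet polarised along $z$. This gives the zero of Ref. [11]. Its cause is the complete cancellation of the two diagrams when both photons are polarised normal to the scattering plane.

## VII. Summary and outlook

The two exact zeros reported in Ref. [11] have different origins, as Table I shows. The first arises because one chiral component of the electron has no spin coupling to positive photons and only a nilpotent one to a beam. Neither fact depends on the number of photons or the strength of the beam. The same structure fixes the concurrence through scalar QED. The second zero is an interference effect at one angle.

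**Table I.** Summary of the results.

| Process | Outgoing entanglement | Mechanism |
|---|---|---|
| Admissible, at any multiplicity or intensity | W class or biseparable, with concurrence (7) | Nilpotent spin coupling |
| $n$ photons, with fixed ones of both signs | GHZ class almost everywhere | Spin coupling in both chiral components |
| Low-energy Compton scattering, $g\ne0,2$ | GHZ class, with tangle (9) | Anomalous moment |
| $e^-e^+\to\gamma\gamma$ at $\theta=\pi/2$ | Zero tangle exactly when Eq. (10) holds | Cancellation for normal polarisations |

Apart from Statement 5, these results are at tree level. The one-loop tangle at finite energy remains to be computed. It would also be interesting to find the analogue of Eq. (7) for higher spins and for gravitational backgrounds.

## Appendix A: A plane wave of arbitrary intensity

Let the beam be a transverse potential $\mathbf A(\varphi)$, with $\varphi=t-z$. The Volkov solutions are the scalar solutions multiplied by the spinors (1), evaluated at the classical kinetic momenta $\pi'(\varphi)$ and $\pi(\varphi)$.

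Take an incoming P photon along $-z$, so that $\boldsymbol\epsilon=(1,-i,0)/\sqrt2$. Momentum conservation gives $\boldsymbol\pi'_\perp=-\boldsymbol\pi_\perp$. With $q=\pi_x-i\pi_y$, the pair-creation vertex is

$$
\bar u\,(\gamma\cdot\epsilon)\,v=\sqrt2\,m\left[\Lambda_{\pi'}^{-1}\sigma_-(\Lambda_\pi^\dagger)^{-1}+\Lambda_{\pi'}^\dagger\sigma_-\Lambda_\pi\right]
=\sqrt2\begin{pmatrix}q/r&0\\ m(r+1/r)&rq\end{pmatrix}.
$$

The scalar vertex is $\epsilon\cdot(\pi'-\pi)=\sqrt2\,q$. Both vertices are integrated against the same phase $e^{i\Theta}$, where

$$\frac{d\Theta}{d\varphi}=(m^2+\boldsymbol\pi_\perp^2)\left(\frac1{2p^-}+\frac1{2p'^-}\right).$$

Since $r$ does not depend on $\varphi$, this reproduces Eq. (3) with no expansion in the field.

Define $I_0=\int e^{i\Theta}d\varphi$ and $I_1=\int q\,e^{i\Theta}d\varphi$, with the usual adiabatic damping at infinity. Let $x=p'^-/(p^-+p'^-)$. At fixed momenta, Eq. (7) becomes

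$$
\mathcal C=\frac{2x(1-x)\,|I_1|^2}{[x^2+(1-x)^2]\,|I_1|^2+m^2|I_0|^2}.
$$

## Appendix B: Fixed photons of both signs

### 1. Three photons

Consider pair creation above threshold with all momenta along $z$. Photon $B$ moves along $-z$. Photons 1 and 2 move along $+z$, with helicities P and N and frequencies $\omega_1$ and $\omega_2$.

First let $B$ have helicity P. Equation (4) then applies, with photons 1 and 2 as the beam. All polarisation vectors are orthogonal to all momenta, so the only vertex in $K$ is the two-photon term $e^2A^2$. Three photons cannot be absorbed in pairs, so $S=0$.

Only photon 2 contributes to $f$, with $|f|=2\sqrt2\,|e|\,\omega_2$. Photons $B$ and 1 must then share a two-photon vertex, of magnitude $2e^2$. The two orderings give

$$
|T_0|=4\sqrt2\,|e|^3\omega_2\left(\frac1{2p\cdot k_2}+\frac1{2p'\cdot k_2}\right)=2\sqrt2\,|e|^3\left(\frac1{p^-}+\frac1{p'^-}\right).
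$$

Hence $\Phi^{\rm P}=t\,\sigma_-$. The coefficient $t$ is non-zero, and its modulus is unchanged when photons 1 and 2 exchange helicities.

Reflection in the $xz$ plane reverses all photon helicities and both spins. It maps $\Phi^{\rm N}$ to the amplitude just computed, with the helicities of photons 1 and 2 exchanged. So $\Phi^{\rm N}=t'\sigma_-^\dagger$, with $|t'|=|t|$.

It follows that $\det(\Phi^{\rm P}+z\Phi^{\rm N})=-ztt'$. Equation (2) gives $\tau=1$ when $B$ is maximally entangled with its spectator.

### 2. More photons

Add an incoming photon of either helicity, with momentum $k\to0$ in a fixed direction off the $z$ axis. The soft-photon theorem [24] multiplies both $\Phi^{\rm P}$ and $\Phi^{\rm N}$ by the same factor

$$e\left(\frac{\epsilon\cdot p'}{k\cdot p'}-\frac{\epsilon\cdot p}{k\cdot p}\right),$$

which grows as $1/k^0$. The remainder stays bounded. Indeed, no internal line can be on shell in this channel, since a particle cannot absorb real photons and keep its mass.

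For fermion velocities $v\ne v'$ along $z$, and a soft photon at polar angle $\vartheta$, the modulus of the factor is

$$\frac{|e|\sin\vartheta}{\sqrt2\,k^0}\left|\frac{v'}{1-v'\cos\vartheta}-\frac v{1-v\cos\vartheta}\right|\neq0 .$$

It remains non-zero for nearby $p$ and $p'$. The normalised state therefore tends to the one without the extra photon.

Adding photons one at a time gives $\tau$ arbitrarily close to $1$. This works for every helicity assignment that contains both signs.

### 3. Other kinematics and channels

By crossing, $D$ is one rational function of $p$ and the photon spinors in all channels, up to non-zero factors. Partial entanglement with a spectator only multiplies it by a further non-zero constant.

Complexify the kinematics, treat all momenta as incoming, and let $Q$ be the total photon momentum. The photon spinors range freely over the connected set $Q^2\ne0,4m^2$. For each choice, $p$ lies on the connected quadric surface $p^2=m^2$, $2p\cdot Q+Q^2=0$. These configurations therefore form a connected complex manifold.

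Up to a null set, each physical region is an open subset of a real form of this manifold. If $D$ vanished on a set of positive measure in one such region, analyticity would make it vanish on the whole manifold. That contradicts the previous subsection, so $D\neq0$ almost everywhere in every channel.

## Appendix C: The low-energy tangle

By parity, we may take the incoming helicity to be P. Choose

$$\hat{\mathbf k}=\hat{\mathbf z},\qquad \hat{\mathbf k}'=(\sin\theta,0,\cos\theta),\qquad \hat{\boldsymbol\theta}=(\cos\theta,0,-\sin\theta),\qquad \mathbf n_\pm=\hat{\mathbf x}\pm i\hat{\mathbf y}.$$

Then $\boldsymbol\epsilon=\mathbf n_+/\sqrt2$, and $\boldsymbol\epsilon'^*=(\hat{\boldsymbol\theta}-ih\hat{\mathbf y})/\sqrt2$ for outgoing helicity $h=\pm1$. Write $s=\sin(\theta/2)$ and $c=\cos(\theta/2)$. The Thomson amplitudes $t_h=\boldsymbol\epsilon'^*\!\cdot\boldsymbol\epsilon$ are $t_+=c^2$ and $t_-=-s^2$. Also,

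$$\hat{\mathbf k}\times\boldsymbol\epsilon=-i\boldsymbol\epsilon,\qquad \hat{\mathbf k}'\times\boldsymbol\epsilon'^*=ih\,\boldsymbol\epsilon'^*,\qquad \boldsymbol\epsilon'^*\!\times\boldsymbol\epsilon=i(sc\,\mathbf n_++t_h\hat{\mathbf z}).$$

Equation (8) becomes $M_h\propto t_h\big(1+\tfrac\xi2\,\boldsymbol\sigma\cdot\mathbf w_h\big)$, where

$$t_h\mathbf w_h=(2\mu-1-h\mu^2)(sc\,\mathbf n_++t_h\hat{\mathbf z})+\mu sc\,(h\hat{\boldsymbol\theta}-i\hat{\mathbf y}-\mathbf n_+).$$

Subtracting the two cases gives

$$
\mathbf w_+-\mathbf w_-=\frac{\mu^2\cos\theta-1+2\mu s^2c^2}{sc}\,\mathbf n_++2\mu sc\,\mathbf n_-+2\mu(\cos\theta-\mu)\,\hat{\mathbf z}.
$$

Below, squares of vectors are taken without complex conjugation. Using $\mathbf n_\pm^2=0$ and $\mathbf n_+\cdot\mathbf n_-=2$, all angular dependence cancels:

$$(\mathbf w_+-\mathbf w_-)^2=4\mu^4+4\mu^2-8\mu=4\mu(\mu-1)(\mu^2+\mu+2).$$

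For $X=x_0+\boldsymbol\sigma\cdot\mathbf x$ and $Y=y_0+\boldsymbol\sigma\cdot\mathbf y$, expanding the discriminant gives

$$D(X,Y)=4\left[(x_0\mathbf y-y_0\mathbf x)^2-(\mathbf x\times\mathbf y)^2\right].$$

The second term is $O(\xi^4)$ here, and the corrections to Eq. (8) change the first by $o(\xi^2)$. Therefore

$$D(M_+,M_-)=4\xi^2s^4c^4\,\mu(\mu-1)(\mu^2+\mu+2)+o(\xi^2).$$

The initial entangled state multiplies $|D|$ by $\frac14\sin^22\eta$. The squared norm of the outgoing state tends to $c^4+s^4=\frac12(1+\cos^2\theta)$. Inserting these into Eq. (2), with $\mu=g/2$, gives Eq. (9).
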